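\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{step}{Step}

\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Structure and stability theorems for $U_5$\\ in arbitrary tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Liu proved that a $U_5$-free tournament is a circular tournament $T_n$, or has a partition into three sets whose pairwise unions are transitive, or has a nontrivial homogeneous set. We show that the same three alternatives hold for \emph{every} tournament, provided that homogeneity is tested only on the edges which lie in no copy of $U_5$. The proof leads to a stability theorem. An $n$-vertex tournament with $t$ copies of $U_5$, at most $\Delta$ of them through any one vertex, can be given Liu's structure by reversing $O(\min\{t,n\Delta^{1/4}\})$ edges, and both bounds are tight up to a constant factor. Moreover, if $\epsilon n^2$ reversals are needed, then there are $\Omega(\epsilon^4n^5/\log^3(1/\epsilon))$ copies of $U_5$. The exponent $4$ is best possible.
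\end{abstract}

\section{Introduction}

We consider finite tournaments. The subtournament of $G$ induced on $X$ is denoted by $G[X]$, and the set of successors of a vertex $v$ by $A(v)$. The notation $X \Ra Y$ means that all edges between $X$ and $Y$ are directed towards $Y$. Reversing every edge of $G$ gives its \emph{dual}. A set of vertices is \emph{transitive} if it contains no cyclic triangle, and $I_n$ is the transitive tournament of order $n$. For odd $n$, the tournament $T_n$ has vertex set $\mathbb{Z}/n\mathbb{Z}$ and edges $i \ra i+j$ for $1 \le j \le (n-1)/2$. A \emph{good partition} of $G$ is a partition of $V(G)$ into three possibly empty sets, any two of which have a transitive union.

A vertex $x \notin M$ is \emph{mixed} on a set $M$ if it has both a predecessor and a successor in $M$. When $M = \{u,v\}$, we also say that $x$ \emph{distinguishes} $u$ and $v$. The set $M$ is \emph{homogeneous} if no vertex is mixed on it, and \emph{nontrivial} if $1 < |M| < |V(G)|$. A tournament without a nontrivial homogeneous set is \emph{prime}.

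The tournament $U_5$ has vertices $1,\dots,5$, and its edges go from the smaller end to the larger, except that $4 \ra 1$ and $5 \ra 2$. By a \emph{copy} we always mean a subtournament isomorphic to $U_5$, and a tournament with no copy is \emph{$U_5$-free}. Our starting point is the following result.

\begin{thm}[Liu \cite{Li}]\label{liu}
A prime tournament is $U_5$-free if and only if it is $T_n$ for some odd $n$ or has a good partition.
\end{thm}

This theorem gives no description of a tournament with even one copy. In this paper we remove that restriction. Call an edge \emph{dirty} if it belongs to a copy, and \emph{clean} otherwise. A vertex $x \notin M$ \emph{splits} $M$ if there are clean edges $u \ra x$ and $x \ra v$ with $u,v \in M$. We call $M$ \emph{weakly homogeneous} if no vertex splits it.

\begin{thm}\label{main}
Let $G$ be any tournament. Then $G$ is $T_n$ for some odd $n$, or $G$ has a good partition, or $G$ has a nontrivial weakly homogeneous set.
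\end{thm}

When $G$ is $U_5$-free all edges are clean, and Theorem~\ref{main} becomes the ``only if'' part of Theorem~\ref{liu}. We also measure how far a general tournament can be from Liu's structure. Let $r(G)$ be the least number of edge reversals which make $G$ into a $U_5$-free tournament; that is, into one built by substitution from the tournaments $T_n$ and tournaments with good partitions. Logarithms are to base $2$.

\begin{thm}\label{stable}
There is an absolute constant $C$ with the following property. Let $G$ be a tournament with $n$ vertices, $m$ dirty edges, and $t \ge 1$ copies, and suppose that each vertex lies in at most $\Delta$ copies. Then
\begin{enumerate}
\item[(a)] $r(G) \le 5m \le 50t$;
\item[(b)] $r(G) \le C\, t^{1/4} \bigl( n \log (n\Delta/t) \bigr)^{3/4}$;
\item[(c)] $r(G) \le C\, n \Delta^{1/4}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{removal}
There is $c>0$ such that, if $0 < \epsilon < 1/2$ and $G$ is an $n$-vertex tournament with $r(G) \ge \epsilon n^2$, then some vertex lies in at least $c\epsilon^4n^4$ copies, and $G$ has at least $c\epsilon^4n^5/\log^3(1/\epsilon)$ copies.
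\end{cor}

Parts (a) and (c), and the first bound of the corollary, are tight up to the constants. In the second bound the exponent $4$ is tight, but we have not been able to decide whether the logarithmic factor is needed.

Section~\ref{primesec} recalls substitution and discusses earlier work, and Section~\ref{examples} gives examples, including those which show tightness. Section~\ref{prelim} collects facts about the ways in which a vertex can be attached to a copy. We prove Theorem~\ref{main} in Section~\ref{mainproof}, Theorem~\ref{stable}(a) in Section~\ref{linear}, and the remaining statements in Section~\ref{dense}.

\section{Prime tournaments and earlier work}\label{primesec}

Given a tournament $F$ on $v_1,\dots,v_\ell$, the \emph{substitution} $F(H_1,\dots,H_\ell)$ consists of disjoint non-null tournaments $H_1,\dots,H_\ell$, called its \emph{blocks}, with $V(H_i) \Ra V(H_j)$ whenever $v_i \ra v_j$. Every tournament with at least two vertices has this form with $F$ prime and $\ell \ge 2$. As $U_5$ is prime, each copy lies inside one block or meets five different blocks. For a nonempty homogeneous set $M$, we write $G/M$ for the result of deleting all but one vertex of $M$.

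Theorem~\ref{liu} is one of a few exact descriptions of tournaments with a forbidden five-vertex subtournament. Others are due to Latka \cite{La} and to Kim, LaGrange, Rundstr\"om, Sadhukhan, and Spirkl \cite{KLRSS}. It has been applied to feedback vertex sets by Spirkl and Xing \cite{SX}, and to coloring by Aubian and Coulomb \cite{AC}. The question of where the copies of a small prime tournament lie inside a larger one was studied by Belkhechine, Boudabbous, and Hzami \cite{BBH}, who considered the vertices covered by the five-vertex tournament $W_5$.

The closest quantitative result that we know is the following.

\begin{thm}[Fox, Gishboliner, Shapira, and Yuster \cite{FGSY}]
Let $H$ be an $h$-vertex tournament whose vertex set is a union of two transitive sets. There is $K = K(H)$ such that, for small $\epsilon$ and large $n$, every $n$-vertex tournament which needs at least $\epsilon n^2$ reversals to become $H$-free has at least $\epsilon^K n^h$ subtournaments isomorphic to $H$.
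\end{thm}

This applies to $U_5$, and our results show that the infimum of the possible exponents $K(U_5)$ is $4$. For the cyclic triangle, the optimal exponent $2$ was found by Fox and Sudakov \cite{FS}. Our proofs use Theorem~\ref{liu}, but none of the other theorems just mentioned.

\section{Examples}\label{examples}

Add to $U_5$ a vertex whose only successor is $5$. The resulting tournament is prime and contains $U_5$, so only the third alternative of Theorem~\ref{main} can apply. Indeed, $\{1,2\}$ is weakly homogeneous, because all edges among $1,\dots,5$ are dirty and the new vertex is not mixed on $\{1,2\}$.

Next, let $1 \le k \le n/5$ and $q = \lfloor n/(5k) \rfloor$. Substitute into a transitive tournament $q$ blocks isomorphic to $U_5(I_k,\dots,I_k)$ and $n-5kq$ single vertices. The resulting tournament $G$ has $t = qk^5$ and $m = 10qk^2$, and we can take $\Delta = k^4$. An edge lies in at most $k^3$ copies, so
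\[
r(G) \ge qk^2 = m/10 \qquad \text{and} \qquad r(G) \ge nk/10 = n\Delta^{1/4}/10 .
\]
For $k=1$ we also get $r(G) \ge t$. Thus all three parts of Theorem~\ref{stable} are attained up to a constant factor. Taking $k = \lceil 10\epsilon n \rceil$, for small $\epsilon$ and large $n$, gives $r(G) \ge \epsilon n^2$ with $\Delta = O(\epsilon^4n^4)$ and $t = O(\epsilon^4n^5)$.

\section{Preliminaries}\label{prelim}

We write a copy as a sequence $(a,b,c,d,e)$ whose terms play the roles of $1,\dots,5$. Its \emph{back edges} are $d \ra a$ and $e \ra b$, and its \emph{forward edges} are
\[
a \ra c, \qquad a \ra e, \qquad b \ra d, \qquad c \ra e .
\]
The other four edges have neither name. The only edge of the copy lying in none of its cyclic triangles is $a \ra e$. In the dual, $(e,d,c,b,a)$ is a copy, and the same pairs form its back and forward edges.

The \emph{type} of a vertex outside a copy is the set of positions of its successors in the copy. For instance, $w$ has type $23$ if its successors in $(a,b,c,d,e)$ are exactly $b$ and $c$. Duality exchanges the types $23$ and $125$, the types $5$ and $2345$, and the types $35$ and $245$. When one copy is fixed, we name its vertices $1,\dots,5$.

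\begin{prop}\label{types}
A vertex which splits a pair of vertices of a copy lies outside that copy, and has one of the types
\[
4, \quad 5, \quad 23, \quad 35, \quad 125, \quad 245, \quad 1345, \quad 2345 .
\]
\end{prop}

\begin{proof}
Let $w$ be the vertex. It has two clean edges to the copy, so it lies outside the copy and does not form another copy with four of the vertices $1,\dots,5$. Its type is neither $\varnothing$ nor $12345$. The following table excludes the other $22$ unlisted types.
\[
\begin{array}{ll|ll|ll}
\text{type} & \text{copy} & \text{type} & \text{copy} & \text{type} & \text{copy} \\ \hline
2,\ 25 & (1,2,3,4,w) & 3 & (2,3,4,5,w) & 13,\ 134 & (1,5,2,w,3) \\
15,\ 145 & (1,2,3,w,5) & 1245 & (w,1,2,3,4) & 14 & (3,w,4,1,5) \\
45,\ 345 & (1,2,w,4,5) & 1 & (4,1,5,2,w) & 123 & (4,w,1,3,5) \\
34,\ 234 & (1,w,3,4,5) & 1234 & (w,4,1,5,2) & 24 & (3,5,w,2,4) \\
235,\ 1235 & (w,2,3,4,5) & 12,\ 124 & (1,3,5,w,2) & 135 & (2,4,w,1,3)
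\end{array}
\]
\end{proof}

A \emph{pentagon} $[v_0,\dots,v_4]$ is a subtournament with $v_i \Ra \{v_{i+1},v_{i+2}\}$ for all $i$ modulo $5$. A vertex outside a pentagon \emph{fits} it if its successors there are none of the vertices, all of them, or two or three cyclically consecutive ones. The next observation is essentially contained in \cite{BB}.

\begin{prop}\label{pentagon}
If a vertex $x$ outside a pentagon does not fit it, then $x$ forms a copy with four of its vertices. Up to duality, the remaining vertex has type $12$ or $125$ with respect to this copy.
\end{prop}

\begin{proof}
After dualizing and rotating, the successors of $x$ in the pentagon form the set $\{v_0\}$ or $\{v_0,v_3\}$. Then $(v_4,v_0,v_1,v_2,x)$ is a copy, and $v_3$ has type $125$ or $12$, respectively.
\end{proof}

\begin{prop}\label{strong}
Suppose that $u \ra v \Ra S \Ra u$, that $G[S]$ is strongly connected, and that $w$ is mixed on $S$. Then there are $s,s' \in S$ such that
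\begin{enumerate}
\item[(a)] if $w \Ra \{u,v\}$, then $(w,v,s,s',u)$ is a copy;
\item[(b)] if $\{u,v\} \Ra w$, then $(v,s,s',u,w)$ is a copy;
\item[(c)] if $u \ra w \ra v$, then $(s,u,w,v,s')$ is a copy.
\end{enumerate}
Consequently, if $G$ is prime and $u \ra v \Ra D \Ra u$ for a cyclic triangle $D$, then $u \ra v$ is dirty.
\end{prop}

\begin{proof}
By strong connectivity, there are edges in both directions between $S \cap A(w)$ and $S \setminus A(w)$. For (a) and (b) choose $s \ra s'$ from the first set to the second, and for (c) from the second to the first.

For the last statement, let $S$ be the strong component of $G[\{x : v \ra x \ra u\}]$ containing $D$. Since $G$ is prime, some $w$ is mixed on $S$. It does not lie in another strong component of this subtournament, so one of (a)--(c) applies.
\end{proof}

\begin{defn}
A tournament is \emph{tame} if
\begin{enumerate}
\item[(T1)] no vertex has type $23$ or $125$ with respect to a copy, and
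\item[(T2)] no edge is a back edge of one copy and a forward edge of another.
\end{enumerate}
\end{defn}

Subtournaments and duals of tame tournaments are tame.

\section{Proof of the structure theorem}\label{mainproof}

The argument has three steps. We first show that having enough splitting vertices forces tameness. Then we find, in a prime tame tournament, an edge whose reversal destroys a copy and creates none. Finally, we examine a counterexample with the fewest copies. The first two steps will be needed again in Section~\ref{linear}.

\begin{step}
Obtaining tameness
\end{step}

\begin{prop}\label{tame}
Let $P \subseteq V(G)$. Suppose that whenever $u,v \in P$ are joined by a dirty edge of $G$, some vertex of $G$ splits $\{u,v\}$. Then $G[P]$ is tame.
\end{prop}

\begin{proof}
Fix a copy $(1,2,3,4,5)$ in $G[P]$.

\begin{claim}\label{partner}
If some $w \in V(G)$ has type $23$, then every vertex $g$ which splits $\{2,3\}$ has type $125$.
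\end{claim}

The vertex $g$ fits the pentagon $[2,3,4,5,w]$, as otherwise Proposition~\ref{pentagon} puts one of its clean edges to $2$ and $3$ in a copy. By Proposition~\ref{types}, $g$ has type $35$, $245$, $1345$, or $125$. A vertex of type $35$ or $245$ does not fit this pentagon. If $g$ has type $1345$, then fitting forces $w \ra g$, and the copy $(g,4,1,w,3)$ contains the clean edge $g \ra 3$. This leaves only type $125$.

\begin{claim}\label{noQ}
No vertex of $G$ has type $23$ or $125$.
\end{claim}

Suppose otherwise. By Claim~\ref{partner} and its dual, there are a vertex $g$ of type $125$ which splits $\{2,3\}$ and a vertex $w$ of type $23$ which splits $\{3,4\}$. If $w \ra g$, the copy $(1,w,3,g,5)$ contains the clean edge $w \ra 3$. Hence $g \ra w$, and $[g,w,2,3,4]$ is a pentagon.

Let $x$ split $\{1,5\}$. Its type is $5$, $35$, $245$, or $2345$. The configuration is self-dual, so we may assume that the type is $245$ or $2345$. Any four vertices of the pentagon span one of the clean edges $g \ra 2$ and $4 \ra w$, so $x$ fits the pentagon by Proposition~\ref{pentagon}. Since $x \Ra \{2,4\}$, its successors there are either exactly $2,3,4$ or all five vertices. In the first case $(x,4,5,w,2)$ is a copy containing $4 \ra w$, and in the second $(x,4,g,1,2)$ is a copy containing $g \ra 2$. Both are impossible, and the claim follows.

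\medskip
Claim~\ref{noQ} gives (T1). It also shows that a vertex splitting a pair of the copy has type $4$, $5$, $35$, $245$, $1345$, or $2345$. In this list, a type containing $1$ contains $3,4,5$, a type containing $2$ contains $4,5$, and a type containing $3$ contains $5$. So a vertex splitting the ends of a back edge forms a cyclic triangle with them, while a vertex splitting the ends of a forward edge does not. This holds for every copy in $G[P]$, which gives (T2).
\end{proof}

\begin{step}
Reversing an edge
\end{step}

\begin{prop}\label{flip}
Let $G$ be a prime tame tournament which is not $U_5$-free. Then $G$ has a copy $(1,2,3,4,5)$ such that the tournament $G'$ obtained by reversing $5 \ra 2$ is tame, and the edge $2 \ra 5$ lies in no cyclic triangle and no copy in $G'$.
\end{prop}

\begin{proof}
Write $M(u,v) = \{w : u \ra w \ra v\}$. The next two claims concern an arbitrary copy $(1,2,3,4,5)$.

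\begin{claim}\label{mid}
Every $w \in M(5,2)$ has type $2$ or $234$.
\end{claim}

The other possibilities are $23$, $12$, $124$, $24$, $123$, and $1234$. Type $23$ violates (T1). For the rest, consider the copy given in the table of Proposition~\ref{types}. For types $12$, $124$, and $24$ it has $5 \ra 2$ as a forward edge, for type $123$ it has $4 \ra 1$ as a forward edge, and for type $1234$ it has $2 \ra 4$ as a back edge. Each violates (T2).

\medskip
In particular, types $12$ and $125$ occur neither in $G$ nor in its dual. By Proposition~\ref{pentagon}, every vertex outside a pentagon of $G$ fits it.

\begin{claim}\label{twins}
The following two sets are transitive:
\[
V_5 = \{s : (1,2,3,4,s) \text{ is a copy}\}, \qquad V_2 = \{s : (1,s,3,4,5) \text{ is a copy}\}.
\]
\end{claim}

Suppose that $G[V_5]$ has a strong component $S$ with more than one vertex. Some $w$ is mixed on $S$, and $w \notin V_5 \cup \{1,2,3,4\}$. Apply Proposition~\ref{strong} with $u=2$ and $v=3$. In (a) and (b) the edge $s \ra 2$ is forward, and in (c) the edge $3 \ra s$ is back. Together with the copy $(1,2,3,4,s)$, each of these violates (T2). Therefore $3 \ra w \ra 2$. Now choose $s \in S$ with $s \ra w$. Claim~\ref{mid} shows that $w$ has type $2$ with respect to $(1,2,3,4,s)$. So $w \in V_5$, a contradiction.

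Suppose next that $G[V_2]$ has such a component $S$, and let $w \notin V_2 \cup \{1,3,4,5\}$ be mixed on $S$. Apply Proposition~\ref{strong} with $v=5$ and each $u \in \{3,4\}$. In (a) and (b) the edge $5 \ra s'$ is forward, whereas it is back in $(1,s',3,4,5)$. So either $5 \ra w \Ra \{3,4\}$ or $\{3,4\} \Ra w \ra 5$. In the first case, choose $s \in S$ with $w \ra s$. Then Claim~\ref{mid} for $(1,s,3,4,5)$ gives $w \in V_2$, a contradiction. In the second case, (c) provides a copy $(s,3,w,5,s')$, in which $w \ra s'$ is forward. With respect to $(1,s',3,4,5)$ the type of $w$ is $25$ or $125$, and so it is $25$ by (T1). But then $w \ra s'$ is back in $(1,s',3,4,w)$, contrary to (T2).

\begin{claim}\label{empty}
There is a copy $(1,2,3,4,5)$ with $M(5,2) = \varnothing$.
\end{claim}

Choose a copy minimizing $|M(5,2)|$, and suppose that $w \in M(5,2)$. By Claim~\ref{mid}, $w \in V_5 \cup V_2$.

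Suppose that $w \in V_5$. Then $|M(w,2)| \ge |M(5,2)|$ and $w \notin M(w,2)$, so there is $x \in M(w,2) \setminus M(5,2)$. We have $5 \ra w \ra x \ra 5$, and hence $x \notin V_5$ by Claim~\ref{twins}. By Claim~\ref{mid}, $x$ has type $234$ with respect to $(1,2,3,4,w)$. Then $5 \ra 2$ is forward in the copy $(x,3,5,w,2)$, contrary to (T2).

Suppose that $w \in V_2$. In the same way there is $x \in M(5,w) \setminus M(5,2)$. Now $w \ra 2 \ra x \ra w$, so $x \notin V_2$, and $x$ has type $2$ with respect to $(1,w,3,4,5)$. Then $5 \ra 2$ is forward in the copy $(5,w,2,3,x)$, again contrary to (T2).

\medskip
Take a copy as in Claim~\ref{empty}, and reverse $5 \ra 2$ to obtain $G'$. The new edge is in no cyclic triangle.

\begin{claim}\label{nonew}
No copy in $G'$ contains the edge $2 \ra 5$.
\end{claim}

Such a copy must have the form $(2,b,c,d,5)$, so that $[2,b,c,d,5]$ is a pentagon of $G$. Let $y \in \{3,4\}$. Since $2 \ra y \ra 5$, we have $y \ne b,d$. Either $y=c$, or $y$ fits the pentagon and its set of successors there is $\{d,5\}$ or $\{c,d,5\}$. In each case $[2,b,y,d,5]$ is a pentagon of $G$. As $1 \Ra \{2,3,5\}$, we have $1 \ne b,d$, and the vertex $1$ can fit $[2,b,3,d,5]$ only if $1 \Ra \{b,d\}$. Then $1$ has exactly four successors in $[2,b,4,d,5]$, and does not fit it. This proves the claim.

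\medskip
All copies in $G'$ are therefore copies in $G$, so $G'$ satisfies (T2). Suppose that in $G'$ a vertex $w$ has type $23$ with respect to $(a,b,c,d,e)$. Since $G$ is tame, the reversed edge joins $w$ to this copy. Every edge of the pentagon $[b,c,d,e,w]$ is in a cyclic triangle, so the reversed edge joins $w$ to $a$. Then $w$ has type $123$ in $G$, contrary to Claim~\ref{mid}. The dual argument excludes type $125$, so $G'$ is tame.
\end{proof}

\begin{step}
Finding a weakly homogeneous set
\end{step}

\begin{proof}[Proof of Theorem~\ref{main}]
A tournament with no nontrivial weakly homogeneous set is prime. By Theorem~\ref{liu}, it is enough to show that every such tournament is $U_5$-free. Let $G$ be a counterexample with as few copies as possible. Every pair of its vertices is split, so $G$ is tame by Proposition~\ref{tame}. Take $(1,2,3,4,5)$ and $G'$ from Proposition~\ref{flip}.

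The clean edges of $G$ are clean edges of $G'$, so $G'$ has no nontrivial weakly homogeneous set. It has fewer copies than $G$, and hence is prime and $U_5$-free. Since $2 \ra 5$ is in no cyclic triangle, $G'$ is not $T_n$. Thus $G'$ has a good partition $X,Y,Z$.

We work in $G'$ for now. Write $u \succeq v$ if $u=v$, or if $u \ra v$ is an edge in no cyclic triangle. In that case $A(v) \subseteq A(u)$, and every predecessor of $u$ is a predecessor of $v$. Each cyclic triangle meets all of $X,Y,Z$, so $u \succeq v$ for every edge $u \ra v$ inside one of these sets. In view of the cyclic triangles $\{1,2,4\}$ and $\{1,3,4\}$, we may assume that $2,3 \in X$, $4 \in Y$, and $1 \in Z$. Let $x$ immediately follow $2$ in the transitive order of $X$. Then $2 \succeq x \succeq 3$, so $x \Ra \{4,5\}$. Define
\[
R = \bigl( (X \cup Z) \cap A(2) \bigr) \cup \bigl( Y \cap A(x) \bigr), \qquad L = V(G) \setminus R .
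\]
We have $1,2 \in L$ and $x,4,5 \in R$. Since $2 \succeq x$, we also have $2 \Ra R$ and $L \Ra x$.

Let $a \ra b$ be an edge of $G'$ with $a \in R$ and $b \in L$. The following cases are impossible.
\begin{itemize}
\item If $a \in X$, then $x \succeq a$, so $x \ra b$.
\item If $b \in X$, then $b \succeq 2$, so $b \ra a$.
\item If $a,b \in Y$, then $\{b,x,a\}$ is a cyclic triangle in $X \cup Y$. If $a,b \in Z$, then $\{b,2,a\}$ is a cyclic triangle in $X \cup Z$.
\item If $a \in Z$ and $b \in Y$, then $1 \ra 2 \ra a$ gives $1 \succeq a$, so $1 \ra b$. But $b \ra x \ra 4$ gives $b \succeq 4$, so $b \ra 1$.
\end{itemize}
Hence $a \in Y$ and $b \in Z$. It follows that $\{2,x\} \Ra a$ and, since $2 \succeq 5$, that $b \Ra \{2,x,5\}$. In particular, $a \ne 5$.

Now return to $G$. If $a \ra 5$, then $(b,2,x,a,5)$ is a copy. If $5 \ra a$, then the last part of Proposition~\ref{strong} applies to $a \ra b$ and the cyclic triangle $\{2,x,5\}$. Either way $a \ra b$ is dirty. The only other edge of $G$ from $R$ to $L$ is $5 \ra 2$, which is also dirty. So $L$ is a nontrivial weakly homogeneous set of $G$, a contradiction.
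\end{proof}

\section{Tournaments with few copies}\label{linear}

Contracting weakly homogeneous sets one after another might charge the same dirty edge many times. Instead we contract only once, arriving at a tame tournament, and then use the following fact.

\begin{prop}\label{repair}
A tame tournament can be made $U_5$-free by reversing some of its dirty edges.
\end{prop}

\begin{proof}
We use induction on the number of vertices, and then on the number of copies. If $G$ has a nontrivial homogeneous set $M$, apply induction to $G[M]$ and $G/M$, and substitute the first result into the second. Only dirty edges of $G$ are reversed, since any vertex of $M$ can represent $M$ in a copy in $G/M$. If $G$ is prime and has a copy, apply induction to the tournament $G'$ of Proposition~\ref{flip}, whose dirty edges are all dirty in $G$.
\end{proof}

The contraction is the random pivot procedure of Ailon, Charikar, and Newman \cite{ACN}.

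\begin{proof}[Proof of Theorem~\ref{stable}(a)]
Clearly $m \le 10t$. Let $H$ be the undirected graph on $V(G)$ formed by the dirty edges whose ends are split by no vertex. Repeatedly choose a uniformly random remaining vertex $x$, called a \emph{pivot}, and remove it together with its remaining neighbors in $H$. Put $\phi(u)=x$ for each vertex $u$ removed at this step. Let $P$ be the set of pivots, and let $\omega(x) = |\phi^{-1}(x)|$, which is zero if $x \notin P$.

We claim that, for all distinct vertices $x,y$,
\begin{equation}\label{moments}
\E\, \omega(x) = 1 \qquad \text{and} \qquad \E\, \omega(x)\omega(y) \le 2 .
\end{equation}
At a given step, let $N_x$ consist of $x$ and its remaining neighbors in $H$. Conditional on the history and on $x$ being removed at this step, the pivot is uniform in $N_x$. So $\omega(x)$ equals $|N_x|$ with probability $1/|N_x|$, and is zero otherwise. Thus $\omega(x)$ has mean $1$, even after conditioning on any history in which $x$ still remains. Similarly, at the first step which removes $x$ or $y$, the pivot is uniform in $N_x \cup N_y$. The product $\omega(x)\omega(y)$ vanishes unless this pivot is $x$ or $y$. Its conditional mean is therefore at most $(|N_x|+|N_y|)/|N_x \cup N_y| \le 2$, which proves \eqref{moments}.

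No edge of $H$ has both ends in $P$. By Propositions~\ref{tame} and \ref{repair}, we can turn $G[P]$ into a $U_5$-free tournament $F$ by reversing dirty edges. Substitute a transitive tournament on $\phi^{-1}(x)$ for each $x \in P$. This gives a $U_5$-free tournament $G^*$ on $V(G)$. The number of edges inside its blocks is at most $\frac12 \sum_x \omega(x)\deg_H(x)$, which has mean at most $m$.

Now let $u,v$ lie in different blocks, and put $x = \phi(u)$ and $y = \phi(v)$. Suppose that the pairs $uv$, $xv$, and $xy$ are all joined by clean edges. Since $v$ does not split $\{u,x\}$ and $x$ does not split $\{v,y\}$, we have
\[
u \ra v \iff x \ra v \iff x \ra y
\]
in $G$. The clean edge on $xy$ is unchanged in $F$, so $G$ and $G^*$ agree on $uv$. By \eqref{moments}, the expected numbers of ordered pairs $(u,v)$ for which $uv$, $xv$, and $xy$ are dirty are at most $2m$, $2m$, and $4m$, respectively. Hence $G$ and $G^*$ differ in expectation on at most $4m$ edges between blocks, and on at most $5m$ edges in all.
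\end{proof}

\section{The optimal exponent}\label{dense}

We will approximate $G$ by a substitution into a random subtournament, and apply Theorem~\ref{stable}(a) to the approximation. Grouping vertices with similar neighborhoods is a standard method in the setting of bounded VC-dimension; see Haussler \cite{Ha} and Lov\'asz and Szegedy \cite{LS}. To avoid losses, we let the sizes of the groups vary.

Define a metric on $V(G)$ by $d(u,v) = |A(u) \,\triangle\, A(v)|$. For $u \ne v$, exactly $d(u,v)-1$ vertices distinguish $u$ and $v$. Let $N(v,R) = \{u : d(u,v) \le R\}$.

\begin{prop}\label{ball}
For $R \ge 1$ we have $|N(v,R)| \le 4R$.
\end{prop}

\begin{proof}
If $v$ has $p \ge 1$ successors in $N(v,R)$, then one of them, say $u$, has at least $(p-1)/2$ predecessors among them. These vertices and $u$ lie in $A(v) \setminus A(u)$, so $p \le 2R-1$. The dual argument bounds the number of predecessors of $v$ in $N(v,R)$.
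\end{proof}

\begin{prop}\label{packing}
Let $G$ be $U_5$-free, and give its vertices weights $\mu(v) \in [0,1]$ with total $W$. Let $P \subseteq V(G)$ be such that the vertices distinguishing any two members of $P$ have total weight at least $1$. Then $|P| \le 11 + 99W$.
\end{prop}

\begin{proof}
Two vertices of a homogeneous set are distinguished only by vertices of that set. Let $M$ be homogeneous with $|M| \ge 2$, and write $G[M] = F(H_1,\dots,H_\ell)$ with $F$ prime and $\ell \ge 2$. We first show that
\begin{equation}\label{blocks}
\text{at most $3\mu(M)+3$ of these blocks meet $P$.}
\end{equation}
Choose one member of $P$ from each block that has one, and apply Theorem~\ref{liu} to $F$. Suppose that $F$ has a good partition. The chosen vertices belonging to one class form a transitive set, which stays transitive when any vertex of $M$ is added. So each vertex of $M$ distinguishes at most one consecutive pair of this set, and the set has at most $\mu(M)+1$ members. If $F = T_\ell$, list the chosen vertices in the circular order. Each vertex of $M$ distinguishes at most two consecutive pairs, so the list has at most $2\mu(M)+1$ members. This proves \eqref{blocks}.

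Next we show that $|P| \le 11$ if $W<2$. If $W<1$, then $|P| \le 1$. Otherwise take a minimal homogeneous set $M$, possibly $V(G)$, with $\mu(M) \ge 1$. Either $|M|=1$, or each of its blocks has weight less than $1$ and contains at most one member of $P$. By \eqref{blocks}, $|P \cap M| \le 9$. The weight outside $M$ is less than $1$, so at most one $p \in P$ has $p \Ra M$, and at most one has $M \Ra p$. Thus $|P| \le 11$.

For $W \ge 2$ we use induction on $|V(G)|$. Take a minimal homogeneous set $M$ with $\mu(M) \ge 2$. Its blocks have weight less than $2$, so
\[
|P \cap M| \le 11\bigl( 3\mu(M)+3 \bigr) \le 99\bigl( \mu(M)-1 \bigr).
\]
In $G/M$, give weight $1$ to the vertex representing $M$. Then $P \setminus M$ still satisfies the hypothesis, so $|P \setminus M| \le 11 + 99(W - \mu(M) + 1)$. Adding the two bounds finishes the proof.
\end{proof}

Let $t_v$ be the number of copies containing $v$. Given positive integers $\omega(v)$ and a set $S \subseteq V(G)$, let $G_S$ be obtained from $G[S]$ by substituting $I_{\omega(v)}$ for each $v \in S$.

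\begin{prop}\label{sample}
Let $S$ be a random set which contains each copy $U$ with probability at most $\prod_{v \in U} \omega(v)^{-1}$. Then $\E\, r(G_S) \le 10 \sum_v t_v/\omega(v)^3$.
\end{prop}

\begin{proof}
Every dirty edge of $G_S$ joins the blocks of two vertices of a copy contained in $S$. By Theorem~\ref{stable}(a) and the inequality of arithmetic and geometric means,
\[
\E\, r(G_S) \le 5 \sum_U \ \sum_{\{a,b,c\} \subseteq U} \frac{1}{\omega(a)\omega(b)\omega(c)} \le 10 \sum_U \sum_{v \in U} \frac{1}{\omega(v)^3}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}(b) and (c)]
We have $n\Delta/t \ge 5$. Since $(\log x)^3/x$ is bounded for $x \ge 5$, part (c) follows from (b). Put $\lambda = \log(n\Delta/t)$. If $t < n\lambda$, then (b) follows from (a). Otherwise let
\[
k = \left\lfloor \bigl( t/(n\lambda) \bigr)^{1/4} \right\rfloor .
\]
Then $1 \le k \le n$ and $1 \le \Delta/k^4 \le 16\lambda 2^\lambda$. It suffices to prove that $r(G) = O(nk\lambda + t/k^3)$.

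Define the nonincreasing function
\[
\sigma(R) = \left\lceil \min\bigl\{ k, (4\Delta/R)^{1/3} \bigr\} \right\rceil ,
\]
and let $\rho(v)$ be the least $R \in \{1,2,4,\dots\}$ with $|N(v,R)| \ge \sigma(R)$. This inequality holds whenever $R \ge n$ or $R \ge 4\Delta$, so $\rho(v) < \min\{2n,8\Delta\}$. Put
\[
\Sigma = \sum_v \rho(v), \qquad \Phi = \sum_v \frac{t_v}{\sigma(\rho(v))^3}.
\]
Since $\sigma(R)^{-3} \le k^{-3} + R/(4\Delta)$ and $t_v \le \Delta$, we have
\begin{equation}\label{phi}
\Phi \le 5t/k^3 + \Sigma/4 .
\end{equation}

\begin{claim}\label{approx}
$r(G) \le 12\Sigma + 10\Phi$.
\end{claim}

Go through the vertices in nondecreasing order of $\rho$, making $v$ a \emph{center} if its distance from every earlier center exceeds $2\rho(v)$. Distinct centers $c,c'$ then satisfy $d(c,c') > 2\max\{\rho(c),\rho(c')\}$. Assign each vertex $v$ to a nearest center $c(v)$, and call the resulting classes \emph{cells}. The cell of $c$ contains $N(c,\rho(c))$.

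Each vertex $v$ has a center $c'$ with $d(v,c') \le 2\rho(v)$ and $\rho(c') \le \rho(v)$. In particular, $d(v,c(v)) \le 2\rho(v)$. If $c(v) \ne c'$, then $2\rho(c(v)) < d(c(v),c') \le 4\rho(v)$. As the values of $\rho$ are powers of two, we have $\rho(c(v)) \le \rho(v)$ in either case. So the size $\omega(v)$ of the cell containing $v$ is at least $\sigma(\rho(v))$.

Form $S$ by choosing one vertex uniformly and independently from each cell, and let $\phi(v)$ be the vertex chosen from the cell of $v$. Proposition~\ref{sample} gives $\E\, r(G_S) \le 10\Phi$. Identify the blocks of $G_S$ with the cells. We count the edges on which $G$ and $G_S$ differ.

In a cell $Q$ with center $c$, the $j$th closest vertex to $c$ has distance at least $j/4$ from it for $j \ge 2$, by Proposition~\ref{ball}. Thus $\binom{|Q|}{2} \le 4\sum_{v \in Q} d(v,c)$, and at most $8\Sigma$ edges lie inside cells.

If $u,v$ lie in different cells and the tournaments differ on $uv$, then $v$ distinguishes $u$ and $\phi(u)$, or $\phi(u)$ distinguishes $v$ and $\phi(v)$. The expected number of ordered pairs of each kind is at most $\sum_v \E\, d(v,\phi(v))$. For the second kind, this holds because a cell $Q$ contains $|Q|$ choices for $u$, and each of its vertices is chosen with probability $1/|Q|$ independently of $\phi(v)$. The expected number of such unordered pairs is therefore at most
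\[
\sum_v \E\, d(v,\phi(v)) \le 2\sum_v d(v,c(v)) \le 4\Sigma .
\]
Adding the three contributions proves the claim.

\begin{claim}\label{radii}
$\Sigma \le 2\Phi + O(nk\lambda)$.
\end{claim}

This time put $\omega(v) = 8\sigma(\rho(v)) \le 8k$, and include each $v$ in $S$ independently with probability $1/\omega(v)$. Then $\E\,|V(G_S)| = n$, and $\E\, r(G_S) \le 10\Phi/512$ by Proposition~\ref{sample}. Let $F$ be a $U_5$-free tournament obtained from $G_S$ by $r(G_S)$ reversals. For $v \in S$, let $f_v$ count the ends of reversed edges in the block of $v$, so that $\sum_{v \in S} f_v = 2r(G_S)$.

Let $K$ be a large absolute constant. Fix a power of two $R$ with $Kk \le R < \min\{2n,8\Delta\}$, and let $Y_R = \{v : \rho(v)=R\}$. Call $v \in S \cap Y_R$ \emph{isolated} if, for every other $u \in S \cap Y_R$, the vertices of $S$ distinguishing $u$ and $v$ have total $\omega$-weight at least $R/4$.

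Fix $v \in Y_R$ and condition on $v \in S$. By the definition of $\rho$, we have $|N(v,R/2)| < \sigma(R/2) \le 2\sigma(R)$. For $j \ge 1$, at most $2(j+1)R$ vertices $u$ satisfy $jR/2 < d(u,v) \le (j+1)R/2$, by Proposition~\ref{ball}. For each such $u$, the weight in question is a sum of independent variables in $[0,8k]$, has mean at least $jR/2$, and is independent of the event $u \in S$. By the Chernoff bound, it is less than $R/4$ with probability at most $e^{-jR/(128k)}$. So $v$ fails to be isolated with probability at most
\[
\frac14 + \sum_{j \ge 1} \frac{2(j+1)R}{8\sigma(R)}\, e^{-jR/(128k)} .
\]
Since $\Delta \ge k^4$, we have $R/\sigma(R) \le (R/k)^{4/3}$. Hence this probability is at most $1/2$ when $K$ is large enough.

For each isolated $v \in Y_R$ with $f_v \le \omega(v)R/16$, choose a vertex of its block which meets at most $R/16$ reversed edges. Any two chosen vertices are distinguished in $F$ by at least $R/8$ vertices. By Proposition~\ref{packing}, with all weights equal to $8/R$, there are at most $11 + 792|V(F)|/R$ of them. Every other isolated $v$ has $\omega(v)R < 16f_v$. Therefore
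\[
\sum_{v \in Y_R \text{ isolated}} \omega(v)R \le 8\sigma(R)\bigl( 11R + 792|V(F)| \bigr) + 16 \sum_{v \in S \cap Y_R} f_v .
\]
The left side has mean at least $R|Y_R|/2$. Take expectations, use $R<2n$, and sum over $R$. The vertices with $\rho(v)<Kk$ contribute at most $Kkn$ to $\Sigma$, so
\[
\Sigma \le Kkn + O\Bigl( n \sum_R \sigma(R) \Bigr) + 64\, \E\, r(G_S).
\]
The last term is at most $2\Phi$. The sum has $O(1+\log(\Delta/k^4)) = O(\lambda)$ terms with $R \le 4\Delta/k^3$, each at most $k$. Its other terms satisfy $\sigma(R) \le 2(4\Delta/R)^{1/3}$, because $R<8\Delta$, and these add up to $O(k)$. This proves the claim.

\medskip
By \eqref{phi} and Claim~\ref{radii}, $\Sigma \le \Sigma/2 + O(nk\lambda + t/k^3)$. Thus both $\Sigma$ and $\Phi$ are $O(nk\lambda + t/k^3)$, and Claim~\ref{approx} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{removal}]
The first statement is Theorem~\ref{stable}(c) with $\Delta = \max_v t_v$. For the second, put $\tau = t/n^5$ and use (b) with $\Delta = n^4$. This gives $\epsilon^4 \le C^4 \tau \log^3(1/\tau) = O(\tau^{4/5})$. It follows that $\log(1/\tau) = O(\log(1/\epsilon))$, and so $\epsilon^4 = O(\tau\log^3(1/\epsilon))$.
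\end{proof}

\begin{rem}
Theorem~\ref{stable}(b) gives $r(G) = O(t^{1/4}n^{3/4})$ whenever the largest of the numbers $t_v$ is within a constant factor of their mean, and part (a) gives the same bound when $t = O(n)$. We do not know whether it holds for all tournaments. This is equivalent to removing the logarithm from Corollary~\ref{removal}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACN} N. Ailon, M. Charikar, A. Newman, \emph{Aggregating inconsistent information: ranking and clustering}, J. ACM \textbf{55} (2008), Article 23.

\bibitem{AC} G. Aubian, S. Coulomb, \emph{Clique number of tournaments II} (2026), arXiv:2609.07481.

\bibitem{BB} H. Belkhechine, I. Boudabbous, \emph{Indecomposable tournaments and their indecomposable subtournaments on 5 and 7 vertices} (2010), arXiv:1007.3049.

\bibitem{BBH} H. Belkhechine, I. Boudabbous, K. Hzami, \emph{The indecomposable tournaments $T$ with $|W_5(T)| = |T|-2$} (2013), arXiv:1307.5027.

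\bibitem{FGSY} J. Fox, L. Gishboliner, A. Shapira, R. Yuster, \emph{The removal lemma for tournaments}, J. Combin. Theory Ser. B \textbf{136} (2019), 110--134, arXiv:1710.05317.

\bibitem{FS} J. Fox, B. Sudakov, \emph{Unavoidable patterns}, J. Combin. Theory Ser. A \textbf{115} (2008), 1561--1569.

\bibitem{Ha} D. Haussler, \emph{Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension}, J. Combin. Theory Ser. A \textbf{69} (1995), 217--232.

\bibitem{KLRSS} S. Kim, T. LaGrange, M. Rundstr\"om, A. Sadhukhan, S. Spirkl, \emph{The structure of $\Delta(1,2,2)$-free tournaments} (2025), arXiv:2511.03234.

\bibitem{La} B. J. Latka, \emph{Structure theorem for tournaments omitting $N_5$}, J. Graph Theory \textbf{42} (2003), 165--192.

\bibitem{Li} G. Liu, \emph{Structure theorem for $U_5$-free tournaments}, J. Graph Theory \textbf{78} (2015), 28--42, arXiv:1208.0398.

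\bibitem{LS} L. Lov\'asz, B. Szegedy, \emph{Regularity partitions and the topology of graphons}, in An Irregular Mind, Bolyai Soc. Math. Stud. \textbf{21} (2010), 415--446.

\bibitem{SX} S. Spirkl, Y. Xing, \emph{Complexity of the feedback vertex set problem in tournaments with forbidden subtournaments} (2026), arXiv:2601.17169.

\end{thebibliography}

\end{document}
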